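\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{Proof}{\par\noindent\textbf{Proof:}}{\qed\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}

\title{The Ring of Algebraic Functions on\\ Multiparameter Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The homology of a finite complex filtered by $d$ real parameters is a finitely presented \emph{$d$-parameter persistence module} (\cite{CZ}). When $d=1$ such a module amounts to a bar code. Adcock, Carlsson and Carlsson (\cite{ACC}) proved that the algebraic functions on bar codes $\{[x_i,y_i)\}$ form a polynomial ring on the power sums
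$$\sum_i (x_i+y_i)^a(y_i-x_i)^b,\qquad a\ge0,\ b\ge1 .$$
They asked for similar coordinates when $d>1$, and for a comparison of their coordinates with the Wasserstein and bottleneck distances. We extend their theorem to all finitely presented modules, for every $d$ and every coefficient field, and apply the extension to both questions.

The closest earlier result is due to Skryzalin and Carlsson (\cite{SC}). They found the ring of algebraic functions on direct sums of bounded boxes, and extended its generators to other modules by integrating the rank invariant. For $d\ge2$ these functions do not separate modules. The same is true of other features that depend only on the rank invariant, such as multiparameter landscapes (\cite{Vipond}). Quantitative embeddings are known for modules with boundedly many bars per slice, compared on a finite set of slices (\cite{MMV}). For $d=1$, the power sums are not globally Lipschitz (\cite{Monod}), but Giusti and Lee (\cite{GL}) showed that a moment map of this kind is injective and $1$-Wasserstein Lipschitz on bounded diagrams. There are also tropical coordinates on bar codes (\cite{Kalisnik}, \cite{Kubo}).

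Our generators come from sampling. Restrict a module $M$ to a finite grid $s$, count the summands of the restriction that are isomorphic to a fixed indecomposable $X$, and integrate over the position of the grid:
$$p_X(M)=\int [\,M|s:X\,]\,ds .$$
There is one such function for each indecomposable finitely generated $\N^d$-graded module $X$ over the polynomial ring in $d$ variables. For $d=1$ and $X=[a,a+b)$ it is $\sum_i x_i^a(y_i-x_i)^b/(a!\,b!)$. Multiplicities in restrictions to finite subposets were studied by Amiot, Br\"ustle and Hanson (\cite{ABH}). The idea of averaging them is borrowed from subgraph densities (\cite{Lovasz}).

We prove three theorems. Theorem \ref{ring} expands every algebraic function uniquely in monomials in the $p_X$. On modules of bounded support the $p_X$ are free generators, and the structure theorems of \cite{ACC} and \cite{SC} are special cases. Theorem \ref{sep} shows that the $p_X$ determine every module up to isomorphism, and finds the exact degree needed. For modules with at most $\nu$ critical values on each axis it is $\max(d\nu,\,2\nu+d-1)$. Theorem \ref{metric} concerns modules with grades in a bounded range. At every such module, the inverse of the coordinate map is H\"older with exponent $1/2$ for the Wasserstein path distance, and with exponent $1/\max(2,d)$ for the interleaving distance. Both exponents are optimal, and no bound is placed on the size of the competing module.

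\section{The space $\M$}

Fix a field $\F$ and an integer $d\ge1$. A \emph{module} is a finitely presented functor from the poset $[0,\infty)^d$ to $\F$-vector spaces, and $\M$ is the set of isomorphism classes of modules. We use multi-index notation: $|a|$ is the sum of the entries of an array $a$, and $\one$ is an array of ones.

For $n\in\N^d$ let $[n]=\prod_j\{0,\ldots,n_j\}$. A \emph{diagram of size $n$} is a functor $V$ from $[n]$ to finite-dimensional vector spaces. We put
$$\deg V=|n|,\qquad \rk V=\dim V(n),\qquad \dim V=\sum_{i\in[n]}\dim V(i).$$
Diagrams satisfy the Krull--Schmidt theorem, and $[V:X]$ denotes the multiplicity of an indecomposable $X$ as a summand of $V$.

An array of \emph{widths} for $V$ is an array $\ell=(\ell_{j,i})$ of nonnegative reals, with $1\le j\le d$ and $0\le i<n_j$. Its vector of row sums is $\bar\ell\in\R^d$. Set $u_{j,i}=\sum_{h<i}\ell_{j,h}$ for $i\le n_j$, and $u_{j,n_j+1}=\infty$. The intervals $[u_{j,i},u_{j,i+1})$ are called \emph{slabs}. We let $V[\ell]$ be the module that equals $V(i)$ on $\prod_j[u_{j,i_j},u_{j,i_j+1})$, with the structure maps of $V$. Thus varying $\ell$ moves the grades in a presentation and keeps its matrix.

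Every module has this form: take a grid containing the grades of a presentation. For $\ell>0$ (all entries positive) the functor $V\mapsto V[\ell]$ is fully faithful, so modules also satisfy the Krull--Schmidt theorem. These families are essentially the strata of \cite{HTT}. The \emph{rank} of $V[\ell]$ is $\rk V$, its dimension far from the origin in every coordinate. Note that $V[0]=\I^{\rk V}$, where $\I$ is the constant module $\F$.

The \emph{step} $(j,i)$ of $V$, for $1\le i\le n_j$, consists of the maps that raise the $j$-th coordinate from $i-1$ to $i$. It is \emph{trivial} if all of them are invertible. We call $V$ \emph{reduced} if no step is trivial, and \emph{tight} if none of the last steps $(j,n_j)$ is trivial. Tight diagrams correspond to finitely generated $\N^d$-graded modules over $\F[t_1,\ldots,t_d]$, each recorded on its smallest grid $[n]$. A \emph{critical value} of a module on axis $j$ is a positive finite endpoint of a bar in its restriction to some line parallel to that axis. Finally, for an array $a$ of integer widths, $V\st a$ is the diagram of size $\bar a$ obtained by restricting $V[a]$ to $[\bar a]$.

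\begin{prop}\label{basic}
(a) Every module is $V[\ell]$ with $V$ reduced and $\ell>0$. It determines $\ell$, and determines $V$ up to isomorphism.

(b) If $V$ is not tight, the class of $V[\ell]$ is independent of one of the widths.

(c) $V\st a[\ell']=V[\ell]$, where row $j$ of $\ell'$ is cut into consecutive blocks of lengths $a_{j,0},a_{j,1},\ldots$, and $\ell_{j,i}$ is the sum of block $i$.
\end{prop}
\begin{Proof}
Two slabs joined by a trivial step can be merged without changing the isomorphism class. This gives existence in (a). It also gives (b), since a slab merged with the unbounded one leaves no trace of its width. If $V$ is reduced and $\ell>0$, the positive finite $u_{j,i}$ are the critical values of $V[\ell]$, and $V$ is its restriction to the grid formed by these values and $0$. This gives uniqueness. Part (c) holds because $V\st a$ repeats the $i$-th layer of $V$ in direction $j$ exactly $a_{j,i}$ times and ends with the last layer.
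\end{Proof}

Call a nonempty subset $\CC\subseteq\M$ \emph{closed} if it is closed under direct sums and summands, and if $V[\ell]\in\CC$ for one $\ell>0$ implies $V[\ell]\in\CC$ for all $\ell\ge0$. In that case we write $V\in\CC$. Examples are $\M$ itself, the modules of bounded support, and the direct sums of indicator modules of bounded boxes $\prod_j[x_j,y_j)$. Let $\CC_r$ be the part of $\CC$ of rank $r$.

A function $F:\CC_r\to\R$ is \emph{algebraic of degree at most $m$} if, for all diagrams $V_1,\ldots,V_q\in\CC$ of total rank $r$, the function
$$(\ell_1,\ldots,\ell_q)\longmapsto F\bigl(V_1[\ell_1]\oplus\cdots\oplus V_q[\ell_q]\bigr)$$
is a polynomial of degree at most $m$. The algebraic functions of all degrees form a ring $A[\CC_r]$. The rank is constant in each of these families, so nothing is lost by treating one rank at a time.

\medskip
\noindent{\bf Remark:} For sums of bounded boxes, the definition asks for symmetric polynomials of bounded degree in the corners of the boxes, unchanged when an empty box is added. This is the ring of \cite{SC}. For $d=1$ it is the ring $\mathfrak D$ of \cite{ACC}, with the inverse limit there taken in graded rings. Allowing negative grades gives the same ring. Indeed, if $M_v$ is the translate of such a module by a large vector $v$, then $F(M_v)$ is a polynomial in $v$, and its value at $v=0$ is the unique algebraic extension of $F$.

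\section{The ring of algebraic functions on $\M$}

Let $\X$ be the set of isomorphism classes of tight indecomposable diagrams, and let $\X^+$ consist of those of positive degree. The only member of degree zero is $\F$.

A \emph{sample} of size $k$ is an array $s$ with $0<s_{j,0}<\cdots<s_{j,k_j}=\infty$ for each $j$. Restricting a module $M$ to the product of the rows of $s$ gives a diagram $M|s$ of size $k$. Here $\infty$ stands for any sufficiently large number. For $X\in\X$ of size $k$ we define
$$p_X(M)=\int [\,M|s:X\,]\,ds,$$
using Lebesgue measure in the $|k|$ finite entries of $s$. In particular $p_\F$ is the rank. Each $p_X$ is \emph{additive}, meaning that $p_X(M\oplus N)=p_X(M)+p_X(N)$.

\begin{prop}\label{formula}
For $X\in\X$ of size $k$ and any diagram $V$,
$$p_X(V[\ell])=\sum_{\bar a=k}[\,V\st a:X\,]\,\frac{\ell^a}{a!}.$$
\end{prop}
\begin{Proof}
If a finite entry in row $j$ of $s$ lies in the unbounded slab, then the last step of $V[\ell]|s$ in direction $j$ is trivial, so the tight diagram $X$ is not a summand. Otherwise let $a_{j,i}$ be the number of entries of row $j$ in slab $i$. Then $V[\ell]|s=V\st a$, and the samples with a given $a$ have volume $\ell^a/a!$.
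\end{Proof}

So $p_X$ is algebraic and homogeneous of degree $\deg X$, and $p_X(\I)=0$ for $X\in\X^+$. For a finite multiset $\mu$ in $\X^+$ put $p_\mu=\prod_{X\in\mu}p_X$, and define the degree and rank of $\mu$ by summing. On any one family $\bigoplus V_i[\ell_i]$, all but finitely many $p_X$ of each degree vanish identically. Hence any sum $\sum c_\mu p_\mu$ of bounded degree, with arbitrary real coefficients, is a well-defined algebraic function.

Now fix a closed set $\CC$ and a rank $r$ with $\CC_r\ne\emptyset$. If $r>0$ then $\I\in\CC$. A \emph{list} is a sequence $W=(W_1,\ldots,W_q)$ of diagrams in $\CC$ of total rank $r'\le r$. For $F\in A[\CC_r]$ put
$$F_W(\ell_1,\ldots,\ell_q)=F\bigl(W_1[\ell_1]\oplus\cdots\oplus W_q[\ell_q]\oplus\I^{\,r-r'}\bigr),$$
and let $\gamma(F;W)$ be the coefficient in $F_W$ of the product of all the variables. Entries of size zero can be deleted from a list without changing $F_W$, and we always delete them.

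Under the substitution of Proposition \ref{basic}(c), the coefficient of $(\ell')^{\one}$ in $\ell^b$ is $a!$ if $b=a$, and is zero otherwise. Therefore
\begin{equation}\label{polar}
F_W=\sum_{a_1,\ldots,a_q}\gamma\bigl(F;W_1\st{a_1},\ldots,W_q\st{a_q}\bigr)\prod_i\frac{\ell_i^{a_i}}{a_i!}.
\end{equation}

\begin{prop}\label{vanish}
If $\gamma(F;\lambda)=0$ for every list $\lambda$ with entries in $\X^+$, including the empty list, then $F=0$.
\end{prop}
\begin{Proof}
By (\ref{polar}) it suffices to show that $\gamma(F;W)=0$ for every list $W$. Fix the total degree of $W$. It bounds the length of $W$, so we may use descending induction on the length and, for a fixed length, ascending induction on $\sum\dim W_i$.

If some entry is not tight, then $F_W$ omits a variable by Proposition \ref{basic}(b), and $\gamma(F;W)=0$. If all entries are tight and indecomposable, the hypothesis applies. Otherwise we may suppose that $W_1=Y\oplus Z$ with $Y,Z\neq0$. Then $F_W$ is obtained from the polynomial of the list $(Y,Z,W_2,\ldots)$ by equating the first two arrays of widths. So (\ref{polar}) gives
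$$\gamma(F;W)=\sum_{0\le a\le\one}\gamma\bigl(F;Y\st a,Z\st{\one-a},W_2,\ldots,W_q\bigr).$$
All lists on the right have the same degree as $W$. For $a\ne0,\one$ they are longer than $W$. The other two are $(Y,W_2,\ldots)$ and $(Z,W_2,\ldots)$, which have the same length and smaller dimension. Every term therefore vanishes.
\end{Proof}

\begin{thm}\label{ring}
Let $\CC\subseteq\M$ be closed and $\CC_r\neq\emptyset$. The algebraic functions of degree at most $m$ on $\CC_r$ are exactly the sums
$$\sum_\mu c_\mu p_\mu,\qquad c_\mu\in\R,$$
over the multisets $\mu$ in $\X^+\cap\CC$ of degree at most $m$ and rank at most $r$. The coefficients are unique. In particular, $A[\CC_0]$ is the ring of power series of bounded degree in the independent variables $p_X$, where $X\in\X^+\cap\CC$ has rank zero.
\end{thm}
\begin{Proof}
We have seen that these sums are algebraic. Let $\lambda=(X_1,\ldots,X_q)$ and $\mu$ be two of the multisets in the statement. Then
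$$(p_\mu)_\lambda=\prod_{Y\in\mu}\ \sum_{i=1}^q p_Y(X_i[\ell_i]).$$
If $\mu$ has fewer than $q$ members, each term of the expanded product omits one of the arrays $\ell_i$, so $\gamma(p_\mu;\lambda)=0$. If $\mu$ has $q$ members, only the terms given by bijections from $\mu$ to $\lambda$ contribute. By Proposition \ref{formula}, the coefficient of $\ell_i^{\one}$ in $p_Y(X_i[\ell_i])$ is $1$ if $Y\cong X_i$ and $0$ otherwise. In this case, then, $\gamma(p_\mu;\lambda)$ is zero for $\mu\ne\lambda$ and is a positive integer $z_\lambda$ for $\mu=\lambda$.

Let $F$ have degree at most $m$. Lists of degree greater than $m$ give zero both for $F$ and for the sums in the statement. By Proposition \ref{vanish}, the identity $F=\sum c_\mu p_\mu$ is thus equivalent to the system
$$\gamma(F;\lambda)=z_\lambda c_\lambda+\sum_{\mu\text{ longer than }\lambda}\gamma(p_\mu;\lambda)\,c_\mu .$$
Each sum has finitely many nonzero terms, and all lengths are at most $m$. Descending induction on the length gives exactly one solution.
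\end{Proof}

\noindent{\bf Remark:} If $\X\cap\CC$ is finite in each degree, then $A[\CC_0]$ is the polynomial ring on the $p_X$ of rank zero. This happens for sums of bounded boxes. For the integer box $X=\prod_j[a_j,a_j+b_j)$, with $b\ge\one$, the value of $p_X$ on $\prod_j[x_j,y_j)$ is $x^a(y-x)^b/(a!\,b!)$. The triangular substitution $x+y=2x+(y-x)$ now gives the structure theorems of \cite{SC} and \cite{ACC}.

For every closed $\CC$ the ring $A[\CC_0]$ is abstractly a polynomial ring. By \cite[Theorem 2.2]{ESS}, a graded algebra whose degree zero part is a field of characteristic zero is polynomial if each nonzero homogeneous element of positive degree has nonzero image under some homogeneous derivation of negative degree. The derivations $\partial/\partial p_X$ serve. Finally, taking $r$ large shows that the $p_X$, $X\in\X^+$, are algebraically independent on $\M$.

\section{Coordinates on $\M$ with examples}

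We measure the difference between the coordinates of two modules by
$$\delta_m(M,N)=\sum_{X\in\X,\ \deg X\le m}\dim X\cdot|p_X(M)-p_X(N)| .$$
Only finitely many terms are nonzero. By Theorem \ref{ring}, $\delta_m(M,N)=0$ exactly when $M$ and $N$ have the same rank and no algebraic function of degree at most $m$ separates them. Let $\K\subset\M$ consist of the modules whose critical values are all at most $1$. Any two modules can be moved into $\K$ by a dilation, which multiplies each $p_X$ by a positive constant.

\subsection{Separation of Modules}

We start with an example for $d=2$. Let $X$ be the indicator module of $[0,2)^2\setminus[0,1)^2$, regarded also as a diagram of size $(2,2)$. The modules
$$X\oplus[1,2)^2\qquad\text{and}\qquad \bigl([0,2)\times[1,2)\bigr)\oplus\bigl([1,2)\times[0,2)\bigr)$$
have the same rank invariant, so the functions of \cite{SC} agree on them. The degree four generator $p_X$ takes the values $1$ and $0$.

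For the general case we first separate modules on a known grid, and then locate the grid. The choice of a maximal summand below resembles the inversion of signatures of axis paths in \cite{LX}. Interpolation on increasing sequences is studied in \cite{HR}.

\begin{prop}\label{grid}
For each $j$ let $U_j$ be a set of $n_j$ positive numbers. There is $c(U)>0$ such that $\delta_{|n|}(M,N)\ge c(U)$ for any non-isomorphic $M,N$ whose critical values on each axis $j$ lie in $U_j$.
\end{prop}
\begin{Proof}
Cancel the common summands of $M$ and $N$, and write the remaining indecomposable summands in the form of Proposition \ref{basic}(a). Among the reduced diagrams that occur, choose $V$ of maximal degree, and let $k\le n$ be its size. For $a\ge\one$ the diagram $X=V\st a$ lies in $\X$ and has $|k|$ nontrivial steps. Different arrays $a$ give different $X$.

Suppose that $W$ is one of the reduced diagrams that occur, and that $X$ is a summand of $W\st b$. Then $W\st b$ has at least $|k|$ nontrivial steps, so $b$ has at least $|k|$ nonzero entries. By maximality $b\ge\one$. Hence $W\st b$ is indecomposable, so $W[b]\cong V[a]$, which forces $W\cong V$ and $b=a$. Proposition \ref{formula} now gives
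\begin{equation}\label{mom}
a!\,\bigl(p_{V\st a}(M)-p_{V\st a}(N)\bigr)=\sum_{\ell\in T}w(\ell)\,\ell^a\qquad(a\ge\one).
\end{equation}
Here $T=\prod_jT_j$, where $T_j$ is the finite set of rows of widths whose partial sums $t_1<\cdots<t_{k_j}$ lie in $U_j$. The integer $w(\ell)$ is the multiplicity of $V[\ell]$ in $M$ minus that in $N$, and it is nonzero at some $\ell^*\in T$.

Every function on $T_j$ is given by a polynomial of degree at most $n_j-k_j$. To see this, take a sequence $\tau$ of partial sums, put $\tau_0=0$, and consider
$$\prod_{i=1}^{k_j}\ \prod_{v\in U_j,\ \tau_{i-1}<v<\tau_i}(t_i-v).$$
This polynomial has degree at most $n_j-k_j$, is nonzero at $\tau$, and vanishes at every lexicographically smaller sequence. These polynomials therefore span all functions on $T_j$.

Since $\ell^{\one}$ does not vanish on $T$, the indicator function of $\ell^*$ is a linear combination of the $\ell^a$ with $a\ge\one$ and $\bar a\le n$. There are finitely many possible pairs $(k,\ell^*)$, so the coefficients are bounded in terms of $U$. Taking this combination of the equations (\ref{mom}) gives $1\le|w(\ell^*)|\le C(U)\,\delta_{|n|}(M,N)$.
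\end{Proof}

To locate the grid we use slices. For $z\in[0,2]^{d-1}$, let $M^j_z$ be the restriction of $M$ to the line parallel to axis $j$ whose other coordinates are $z$. For $j'\ne j$, write $z<_{j'}z'$ if $z'$ is obtained from $z$ by increasing the coordinate on axis $j'$. For such a pair let $M^j_{z,z'}$ be the direct sum of the kernel and the cokernel of $M^j_z\to M^j_{z'}$. When $d=1$ there is a single $z$, of measure one, and there are no pairs.

A \emph{test of degree $e$} is a function $\varphi$ on bars such that $\varphi[x,y)$ is a polynomial in $x,y$ divisible by $y-x$, and $\varphi[x,\infty)$ is a polynomial in $x$, both of degree at most $e$. We extend it to one-parameter modules by summing over bars.

\begin{prop}\label{slices}
For a test $\varphi$ of degree $e$, put
$$G(M)=\int\varphi(M^j_z)\,dz,\qquad G'(M)=\int_{z<_{j'}z'}\varphi(M^j_{z,z'}),$$
with $z,z'\in[0,2]^{d-1}$. There is a constant $C$ such that, for all $M,N\in\K$,
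$$|G(M)-G(N)|\le C\delta_{e+d-1}(M,N),\qquad |G'(M)-G'(N)|\le C\delta_{e+d}(M,N).$$
\end{prop}
\begin{Proof}
Let $M=V[\ell]$ with $\bar\ell\le\one$. Cut the domain of integration according to the slabs containing the coordinates of $z$. The volume of each piece is a polynomial in $\ell$ of degree at most $d-1$. On each piece, the slice comes from a fixed one-parameter diagram with at most $\dim V$ bars. So $G(V[\ell])$ is a polynomial of degree at most $m=e+d-1$, bounded by $C\dim V$ on the set $\bar\ell\le\one$.

Let $\gamma(V)$ be its coefficient of $\ell^{\one}$. Norms on a finite-dimensional space of polynomials are equivalent, so $|\gamma(V)|\le C\dim V$ for $\deg V\le m$. The function $\gamma$ is additive on diagrams of a given size and vanishes on those that are not tight. As in (\ref{polar}), $G(V[\ell])=\sum_a\gamma(V\st a)\ell^a/a!$. Proposition \ref{formula} then gives $G=\sum_{\deg X\le m}\gamma(X)p_X$ on $\K$, and the first estimate follows. The second is proved in the same way. Its domain has dimension $d$, and there are at most $2\dim V$ bars.
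\end{Proof}

For $n\ge\one$, let $\M(n)$ be the set of modules with at most $n_j$ critical values on axis $j$, and put $\nu=\max_jn_j$. The dimensions of these modules are unrestricted. Part (b) below is an analogue of the finite forcibility of step graphons, due to Lov\'asz and S\'os (see \cite{Lovasz}).

\begin{thm}\label{sep}
The functions $p_X$ separate the points of $\M$. More precisely:

(a) Those of degree at most $m$ separate the points of $\M(n)$ if and only if $m\ge\max(|n|,\,2\nu+d-1)$.

(b) They distinguish each member of $\M(n)$ from every other member of $\M$ if and only if $m\ge\max(|n|,\,2\nu+d)$.
\end{thm}
\begin{Proof}
Suppose that $M\in\M(n)$ and $\delta_m(M,N)=0$. After a dilation, $M,N\in\K$. Fix an axis $j$, write $D_x$ for the unit mass at $x$, and integrate over $z\in[0,2]^{d-1}$ the three measures
$$\sum_{[x,y)}(y-x)D_x,\qquad\sum_{[x,y)}(y-x)D_y,\qquad\sum_{[x,\infty)}xD_x .$$
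The first two sums run over the finite bars of $M^j_z$, and the third over its infinite bars. We obtain three finitely supported nonnegative measures whose nonzero atoms, taken together, are the critical values of $M$ on axis $j$. Each has at most $n_j$ atoms, because the first omits the largest critical value and the others omit $0$. A moment of order $b$ comes from a test of degree $b+1$. By Proposition \ref{slices}, the measures of $M$ and $N$ have the same moments up to order $m-d$.

Under the bound in (a), with $N\in\M(n)$, the difference of corresponding measures has at most $2\nu$ atoms and has zero moments up to order $2\nu-1$. It vanishes by the Vandermonde determinant. Under the bound in (b), we can integrate the square of the monic polynomial whose roots are the atoms for $M$. This shows that the measure for $N$ has no other atoms. In both cases the critical values of $N$ are among those of $M$, and Proposition \ref{grid} gives $M\cong N$.

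For necessity, let $B(a)$ be the indicator module of $\prod_j[0,a_j)$. By Proposition \ref{formula}, $p_X(B(a))$ is a constant multiple of $a^k$, where $k$ is the size of $X$. For an integer vector $b\ge\one$, take $\binom ba$ copies of $B(a)$ for each integer vector $0\le a\le b$. Let $E_b$ be the sum of those with $|a|$ even, and $O_b$ the sum of the rest. These modules are not isomorphic. If $|k|<|b|$, then $k_j<b_j$ for some $j$, and so $\sum_a(-1)^{|a|}\binom ba a^k=0$. Thus $\delta_{|b|-1}(E_b,O_b)=0$.

Taking $b=n$ shows that $m\ge|n|$ is necessary. Next choose $j$ with $n_j=\nu$, and let all the other entries of $b$ be $1$. For $b_j=2\nu$ both modules lie in $\M(n)$, and for $b_j=2\nu+1$ one of them does. These give the remaining bounds.
\end{Proof}

\noindent{\bf Remark:} If $\F$ has at most the cardinality of $\R$, then $2|n|+1$ additive algebraic functions separate $\M(n)$. This follows from the usual generic projection argument (compare \cite{DG}). Take $m$ as in (a), and choose reals $c_{i,X}$ algebraically independent over $\mathbb Q$, for $0\le i\le2|n|$ and $\deg X\le m$. For non-isomorphic $M,N\in\M(n)$, the differences $p_X(M)-p_X(N)$ lie in a field of transcendence degree at most $2|n|$, and a finite number $h\ge1$ of them are nonzero. If every $\sum_Xc_{i,X}p_X$ agreed on $M$ and $N$, the $(2|n|+1)h$ corresponding coefficients would lie in a field of transcendence degree at most $2|n|+(2|n|+1)(h-1)$. This is impossible.

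\subsection{Comparison of Distances}

The \emph{defect} of a linear map $f$ is $\df f=\dim\ker f+\dim\operatorname{coker}f$. Given a zigzag of morphisms of modules from $M$ to $N$, let $g(z)$ be the sum of their defects at $z$. For $M,N\in\K$, the \emph{path distance} is
$$d_W(M,N)=\inf\int_{[0,2]^d}g,$$
where the infimum is over all such zigzags. It was introduced by Bubenik, Scott and Stanley (\cite{BSS}), who showed that for $d=1$ it is the $1$-Wasserstein distance (here between bar codes cut off at $2$). Note that $|\dim M(z)-\dim N(z)|\le g(z)$, and that $M$ and $N$ are isomorphic on any subposet where $g=0$.

A \emph{$\kappa$-interleaving} consists of natural maps $M(z)\to N(z+\kappa\one)$ and $N(z)\to M(z+\kappa\one)$ whose composites are the structure maps. The infimum of such $\kappa$ is the \emph{interleaving distance} $d_I$. For $d=1$ it is the bottleneck distance (\cite{Lesnick}).

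\begin{prop}\label{upper}
There is a constant $C$, depending only on $d$ and $m$, such that for all $M,N\in\K$
$$\delta_m(M,N)\le C\,\bigl(1+\max_z\dim M(z)\bigr)\,d_W(M,N).$$
\end{prop}
\begin{Proof}
Fix a size $k$ and a zigzag. On $\K$, the integral defining $p_X$ is unchanged if the finite entries of $s$ are confined to $(0,1)$ and each $\infty$ is replaced by a variable integrated over $[1,2]$. Let $g(s)$ be the sum of $g$ over the grid $s$. Then $\int g(s)\,ds\le\#[k]\int_{[0,2]^d}g$.

If $g(s)=0$, then $M|s\cong N|s$. Otherwise $g(s)\ge1$, and
$$\sum_X\dim X\,\bigl|[M|s:X]-[N|s:X]\bigr|\le\dim M|s+\dim N|s\le(2\dim M|s+1)\,g(s).$$
Integrate over $s$, and sum over the sizes with $|k|\le m$.
\end{Proof}

We now prove estimates in the other direction. The first step uses squares of polynomials to locate atoms, as in the method of moments for finite mixtures (see \cite{WY}). The remaining steps pass from the slices to the module.

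\begin{thm}\label{metric}
Let $M\in\K\cap\M(n)$, and let $m\ge m_0=\max(|n|,2\nu+d)$. There are constants $c,C>0$ such that every $N\in\K$ with $\delta_m(M,N)\le c$ satisfies
$$d_W(M,N)\le C\,\delta_m(M,N)^{1/2}$$
and, if $m>m_0$,
$$d_I(M,N)\le C\,\delta_m(M,N)^{1/\max(2,d)}.$$
For every $d$ and $\F$ there is an $M$ for which neither exponent can be increased, however large $m$ is.
\end{thm}
\begin{Proof}
Choose $0=u_{j,0}<\cdots<u_{j,n_j}\le1$ containing the critical values of $M$ on axis $j$. For this proof put $u_{j,n_j+1}=2$, and let $\omega\le1$ be the least of the differences $u_{j,i+1}-u_{j,i}$. Constants $C$ depend only on $M$, $u$ and $m$. Write $\delta=\delta_m(M,N)$. By Theorem \ref{sep} we may assume $0<\delta\le1$.

\medskip\noindent\emph{Step 1: the bars of the slices lie near the grid.}
Fix $j$ and write $u_i=u_{j,i}$. Record a bar $I$ by its endpoints $(x,y)$, with $y=2$ if it is infinite, and put $|I|=y-x$. The \emph{grid bars} are the $(u_a,u_b)$ with $a<b$. Let $\rho(I)$ be the $\ell^\infty$-distance from $(x,y)$ to the nearest grid bar. Put $\psi(I)=|I|\rho(I)^2$, and extend $\psi$ by summing over bars.

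Let $q(t)=\prod_{i=0}^{n_j}(t-u_i)$, $q_0(t)=q(t)/(t-u_{n_j})$ and $q_1(t)=q(t)/t$. The formulas
\begin{align*}
\varphi[x,y)&=(y-x)\left(q_0(x)^2+q_1(y)^2+\Bigl(\frac{q(y)-q(x)}{y-x}\Bigr)^2\right),\\
\varphi[x,\infty)&=x\,q_1(x)^2
\end{align*}
define a test of degree $2n_j+1$ that vanishes on grid bars. On the closed triangle $0\le x\le y\le1$, the large bracket vanishes only at the finite grid bars. There are no zeros on the diagonal because $q$ has simple roots. Near each zero the bracket is at least a positive multiple of the squared distance to it, since $q_0$ and $q_1$ have simple roots. Likewise $xq_1(x)^2$ vanishes to order at most two at each $u_i\le1$ and is positive elsewhere on $[0,1]$. By compactness, $\psi\le C\varphi$ on all bars whose finite endpoints lie in $[0,1]$.

The modules $M^j_z$ and $M^j_{z,z'}$ have only grid bars. Applying Proposition \ref{slices} to $\varphi$ and to the test $|I|$, we get
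\begin{equation}\label{first}
\int\psi(N^j_z)\,dz\le C\delta,\qquad\int_{[0,2]^d}\dim N\le C,
\end{equation}
and, if $m>m_0$,
\begin{equation}\label{second}
\int_{z<_{j'}z'}\psi(N^j_{z,z'})\le C\delta\qquad(j'\neq j).
\end{equation}

\medskip\noindent\emph{Step 2: the structure maps within a slab have small defect.}
For $0\le\epsilon\le\omega/4$, call $Q_{j,i}=[u_{j,i}+\epsilon,u_{j,i+1}-\epsilon)$ a \emph{core}. Put $Q_j=\bigcup_iQ_{j,i}$ and $Q=\prod_jQ_j$. For a one-parameter module $L$ on axis $j$, let
$$h_\epsilon(L)=\sum_i\iint_{s<t\text{ in }Q_{j,i}}\df\bigl(L(s)\to L(t)\bigr)\,ds\,dt .$$
This is additive, and on a bar it equals $\sum_i|Q_{j,i}\cap I|\,|Q_{j,i}\setminus I|$. A grid bar contains or misses each core. Comparing $I$ with the nearest grid bar therefore gives
\begin{equation}\label{bars}
\begin{gathered}
h_\epsilon(I)\le\min(2|I|,\,4\rho(I)),\\
h_\epsilon(I)=0\ \text{ if }\rho(I)\le\epsilon,\qquad |I\cap Q_j|\ge\omega/2\ \text{ if }\rho(I)\le\omega/4 .
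\end{gathered}
\end{equation}
Let $e_j(\epsilon)$ be the integral of $h_\epsilon(N^j_z)$ over $z\in\prod_{j'\ne j}Q_{j'}$, and let $e(\epsilon)=\sum_je_j(\epsilon)$. By (\ref{bars}), $h_0(I)\le(8/\omega)|I|\rho(I)$ for every bar. The Cauchy--Schwarz inequality and (\ref{first}) then give
\begin{equation}\label{ezero}
e(0)\le C\delta^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: a linear bound on the cores.}
If $m=m_0$, set $\epsilon=0$ and skip this step. If $m>m_0$, set $\epsilon=C_0\delta^{1/2}$ for a large constant $C_0$, and take $c$ so small that $\epsilon\le\omega/4$. We claim that
\begin{equation}\label{elin}
e(\epsilon)\le C\delta .
\end{equation}

Fix $j$ and a product $Z$ of one core from each other axis. Its sides have lengths between $\omega/2$ and $2$. Put $H(z)=h_\epsilon(N^j_z)$. Call $z$ \emph{bad} if $N^j_z$ has a bar with $\epsilon<\rho(I)\le\omega/4$, and \emph{good} otherwise. Such a bar has $\psi(I)\ge\omega\epsilon^2/2$. By (\ref{first}) the bad set has volume at most $C/C_0^2$, and we fix $C_0$ so that it occupies at most half of any $Z$.

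For good $z$, only bars with $\rho(I)>\omega/4$ contribute to $H(z)$, so $H(z)\le C\psi(N^j_z)$. Integrate the inequality $H(z)\le H(z')+|H(z)-H(z')|$ over all $z\in Z$ and all good $z'\in Z$. Then pass from $z$ to $z'$ one coordinate at a time. This gives
\begin{equation}\label{poin}
\int_ZH\le C\delta+C\sum_{j'\ne j}\int_{z<_{j'}z'\text{ in }Z}|H(z)-H(z')| .
\end{equation}

In a short exact sequence of one-parameter modules, each of the three values of $h_\epsilon$ is at most the sum of the other two, by the snake lemma. Factoring $N^j_z\to N^j_{z'}$ through its image, we obtain
$$|H(z)-H(z')|\le h_\epsilon(N^j_{z,z'}).$$
Let $0<\theta\le\omega/4$. Treating the cases $\rho(I)>\theta$ and $\rho(I)\le\theta$ separately in (\ref{bars}) gives
$$h_\epsilon(I)\le2\theta^{-2}\psi(I)+(8\theta/\omega)\,|I\cap Q_j| .$$
The sum of $|I\cap Q_j|$ over the bars of $N^j_{z,z'}$ is $\int_{Q_j}\df(N^j_z(t)\to N^j_{z'}(t))\,dt$. Integrating this over $z<_{j'}z'$ in $Z$ and summing over $Z$ gives exactly $e_{j'}(\epsilon)$. So, summing (\ref{poin}) over $Z$ and $j$ and using (\ref{second}), we find
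$$e(\epsilon)\le C\theta^{-2}\delta+C\theta\,e(\epsilon),$$
with $C$ independent of $\theta$. Since $e(\epsilon)$ is finite, a small fixed $\theta$ yields (\ref{elin}).

\medskip\noindent\emph{Step 4: the path distance.}
Choose one point in each core, uniformly and independently. Let $\sigma_j:[0,\infty)\to[0,2]$ send each slab to the point chosen in it, the last slab being $[u_{j,n_j},\infty)$. Put $N_j=N\circ(\sigma_1,\ldots,\sigma_j,\mathrm{id},\ldots,\mathrm{id})$. The structure maps of $N$ give morphisms
$$N_{j-1}\longleftarrow N\circ(\sigma_1,\ldots,\sigma_{j-1},\min(\sigma_j,\mathrm{id}),\mathrm{id},\ldots,\mathrm{id})\longrightarrow N_j .$$
All these modules are finitely presented, because the reparametrizations are monotone and right continuous. Together they form a zigzag from $N$ to $N'=N_d$. Let $g$ be its defect function.

At a point $z$, one of the two displayed arrows is an identity. The other is the structure map of $N$ between the points with coordinates $z_j$ and $\sigma_j(z_j)$ on the line through $(\sigma_1(z_1),\ldots,\sigma_{j-1}(z_{j-1}),\,\cdot\,,z_{j+1},\ldots,z_d)$. The variables $\sigma_1(z_1),\ldots,\sigma_j(z_j)$ are independent, lie in the cores of the corresponding slabs, and have densities at most $2/\omega$. Hence the expectations of $\int_{[0,2]^d}g$ and $\int_Qg$ are at most $Ce(0)$ and $Ce(\epsilon)$. By Markov's inequality, some choice makes both integrals at most three times their expectations. For this choice, (\ref{ezero}) and (\ref{elin}) give
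\begin{equation}\label{snap}
\int_{[0,2]^d}g\le C\delta^{1/2},\qquad\text{and}\qquad\int_Qg\le C_1\delta\ \text{ if }m>m_0 .
\end{equation}

The module $N'$ has its critical values on the grid $u$, and $\int_{[0,2]^d}\dim N'\le C$ by (\ref{first}) and (\ref{snap}). Each cell has volume at least $\omega^d$, so $\max\dim N'\le C$. Proposition \ref{upper} now gives
$$\delta_m(M,N')\le\delta+\delta_m(N',N)\le C\delta^{1/2}.$$
For small $c$, Proposition \ref{grid} forces $N'\cong M$. Thus $d_W(M,N)\le C\delta^{1/2}$.

\medskip\noindent\emph{Step 5: the interleaving distance.}
Let $m>m_0$. Since $g$ takes integer values, the set $E=\{z\in Q:g(z)>0\}$ has volume at most $C_1\delta$. Put $\eta=(2C_1\delta)^{1/d}$. A random translate of $\eta\mathbb Z^d$ has on average at most $1/2$ of a point in $E$, so some translate misses $E$. Its intersection with $Q$ is a product $\Gamma=\prod_j\Gamma_j$, and $M|\Gamma\cong N|\Gamma$.

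Put $\kappa=2\epsilon+2\eta$, and take $c$ so small that $\kappa<\omega/2$. For $0\le t\le1$, the interval $[t,t+\kappa)$ meets at most one gap of $Q_j$, and that gap has length at most $2\epsilon$. So it contains a half-open subinterval of $Q_j$ of length $\eta$, and hence a point of $\Gamma_j$.

Write $\hat z=\min(z,\one)$, and let $\pi(z)$ be the least point of $\Gamma$ above $\hat z$. Then $\pi$ is monotone, and
$$\hat z\ \le\ \widehat{\pi(z)}\ \le\ \widehat{z+\kappa\one}.$$
For any $L\in\K$, the maps $L(\hat z)\to L(z)$ are isomorphisms. The structure maps along these inequalities therefore form a $\kappa$-interleaving of $L$ with $L\circ\pi$. Since $M\circ\pi\cong N\circ\pi$, we conclude that
$$d_I(M,N)\le2\kappa\le C(\delta^{1/2}+\delta^{1/d}),$$
which is the second estimate.

\medskip\noindent\emph{Step 6: optimality.}
Let $a=\frac12\one$, $M=B(a)\oplus B(a)$ and $v=(t,0,\ldots,0)$, with $0<t<1/4$. For $N=B(a+v)\oplus B(a-v)$, the terms linear in $t$ cancel in every $p_X$, so $\delta_m(M,N)=O(t^2)$. Comparing dimensions gives $d_W(M,N)\ge2^{2-d}t$. Also $d_I(M,N)\ge t$. Indeed, if $\kappa<t$ and $z$ lies just below $a$, the rank two map $M(0)\to M(z)$ cannot factor through the one-dimensional space $N(z-\kappa\one)$.

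For $N=M\oplus B(t\one)$ we have $\delta_m(M,N)=O(t^d)$, since $p_X$ vanishes on boxes unless the size of $X$ is at least $\one$. If $2\kappa<t$, the rank three map $N(0)\to N(2\kappa\one)$ cannot factor through $M$. So $d_I(M,N)\ge t/2$. Letting $t\to0$ in the two examples rules out larger exponents.
\end{Proof}

\subsection{Discussion}

Proposition \ref{upper} and Theorem \ref{metric} show that the pseudometrics $\delta_m$ together induce the topology of $d_W$ on $\K$. In this sense the $p_X$ are coordinates for the Wasserstein topology, in any number of parameters.

Theorem \ref{sep} does not conflict with the absence of a complete discrete invariant (\cite{CZ}), because the index set $\X$ depends on the field. For $d\ge2$ it is infinite in all large degrees, and the uniqueness in Theorem \ref{ring} shows that no generator can be omitted. One does not need a classification of $\X$ to compute the coordinates of a given module up to a given degree. By Proposition \ref{formula}, it suffices to decompose finitely many finite diagrams.

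The estimates of Theorem \ref{metric} are pointwise: their constants depend on $M$, and we have not determined the best exponents that hold uniformly on $\K\cap\M(n)$. The degree $m_0$ in the path distance estimate is optimal for $\M(n)$ by Theorem \ref{sep}(b). We do not know whether the interleaving estimate ever needs the one additional degree used here.

\end{document}
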